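# The minimax rate for doubly robust estimation in high dimensions, with adaptive confidence intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a mean potential outcome when the propensity score and the outcome regression are only approximated by sparse generalized linear models. For any pair of approximation-error profiles we find the minimax rate $n^{-1/2}+R$, provided the dictionary is large enough. Here $R$ is an explicit sum over model sizes. One estimator, computed from four convex programs, attains this rate for all profiles at once. Its Wald interval is uniformly valid when $\sqrt nR\to0$, and this condition is necessary. The upper bound also holds for arbitrary finite libraries of learners, with no condition on the design.

## 1. Previous results and what is new

We observe independent copies of $(X,T,TY)$ with $T\in\{0,1\}$. Put
$$\pi(X)=P(T=1\mid X),\qquad w=1/\pi,\qquad m(X)=E(Y\mid X,T=1),\qquad \mu=E\,m(X).$$
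Under unconfoundedness, $\mu$ is a mean potential outcome. The average treatment effect (ATE) is a difference of two such means.

Tan [14] gave confidence intervals for $\mu$ that are valid if either a logistic propensity model or a linear outcome model is correct. With $p$ regressors, he requires $(s_\pi+s_m)\log p=o(\sqrt n)$. Here $s_\pi,s_m$ are the sparsities of the limiting coefficient vectors, including that of the wrong model. The strongest later results I know are the following.

* **Exact sparsity.** Athey, Imbens and Wager [1] need only a sparse outcome model, and Wang and Shah [16] need only a sparse propensity model; see also [4, 13]. Liu, Wang and Wang [11] obtain root-$n$ consistency and asymptotic normality if either model is correct with sparsity $o(\sqrt n/\log p)$, without knowing which. The other nuisance function may be arbitrary. They also treat approximately sparse models. Their target is the sample average of $m$, and they leave efficiency open.

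* **Approximate sparsity.** Suppose the $k$-term approximation errors decay as $k^{-\xi_1}$ and $k^{-\xi_2}$. Bradic, Chernozhukov, Newey and Zhu [3] show that a regression coefficient is root-$n$ estimable exactly when $\max(\xi_1,\xi_2)>1/2$. They also give sufficient conditions for the ATE.

* **Two misspecified learners.** Suppose nuisance $q\in\{\pi,m\}$ is fitted by a class with approximation error $\alpha_q$ and stochastic error $\delta_q$. Double machine learning [6] has remainder $(\alpha_\pi+\delta_\pi)(\alpha_m+\delta_m)$. Building on [8], Gu [7] obtains the rate
$$n^{-1/2}+\alpha_\pi\alpha_m+\min\{\delta_\pi^2+\alpha_\pi\delta_m,\ \delta_m^2+\alpha_m\delta_\pi\}\tag{1}$$
in the partially linear model, with extensions to the ATE. That work takes the error budgets as known and uses different estimators according to which nuisance is easier. Hu and Simchi-Levi [9] prove that (1) is sharp in the partially linear model, given those four numbers. They list sharp rates for treatment effects, and adaptation over libraries of learners, as open problems.

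This paper makes three contributions.

1. It finds the minimax rate for $\mu$ under arbitrary approximation profiles. Up to constants, the rate is never worse than (1) optimized over both model sizes, and it can be better by a power of $n$.
2. One estimator attains the rate without knowing the profiles or which nuisance is easier.
3. It gives a necessary and sufficient condition for root-$n$ Wald inference on the population mean. Under that condition, efficiency needs only that both nuisances be consistently estimable.

## 2. Results

The sample has size $3n$. Write $\|\cdot\|$ for the $L_2(P)$ norm. For a fixed constant $B\ge1$, assume throughout that
$$\pi\ge 1/B,\qquad E(e^{Y^2/B^2}\mid X,T=1)\le2,\qquad \sigma^2(X):=\operatorname{Var}(Y\mid X,T=1)\ge1/B.\tag{2}$$
In particular $|m|\le B$.

A *profile* is a nonincreasing function $a_q:\{1,2,\dots\}\to[0,2B]$, which may depend on $n$. We define a class $\mathcal P(a_\pi,a_m)$ of laws satisfying (2) in each of two settings.

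**Setting S (sparse models).** Let $f=(1,f_1,\dots,f_p)$ be known functions of $X$, and let $L=\log(p\vee n)$. For all $j$ and $\beta$, assume
$$Ee^{f_j^2/B^2}\le2,\qquad \|\beta\|_2^2\le B\|\beta^\top f\|^2,\qquad E(\beta^\top f)^4\le B\|\beta^\top f\|^4.\tag{3}$$

Write $q=\phi_q(\eta_q)$ for $q\in\{\pi,m\}$. Here $\eta_q$ is any function with $|\eta_q|\le b$, for a fixed $b\in[1,B]$. The known inverse links $\phi_q$ are nondecreasing. They have bounded Lipschitz derivatives that are positive on $[-b-1,b+1]$, and they satisfy $1/B\le\phi_\pi\le1-1/B$ and $|\phi_m|\le B$. The logistic, identity and exponential functions qualify, for large $B$, after being flattened outside that interval. Flattening does not change $\eta_q$.

Call $\beta$ *$k$-term* if it has at most $k-1$ nonzero coordinates besides the intercept. The class requires that, for each $q$ and $k$, some $k$-term $\beta$ satisfies
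$$\|\beta^\top f-\eta_q\|\le a_q(k).$$

**Setting F (finite libraries).** Let $\mathcal G_{q,1}\subset\dots\subset\mathcal G_{q,n}$ be any known nonempty sets of functions with $|\mathcal G_{q,k}|\le e^{kL}$. Their values lie in $[1/B,1]$ for $q=\pi$ and in $[-B,B]$ for $q=m$. The class requires
$$\min_{g\in\mathcal G_{q,k}}\|g-q\|\le a_q(k)\qquad(k\le n).$$
There is no condition on the law of $X$.

In either setting, $a_q\equiv2B$ imposes no approximation condition on $q$. We assume $\log n\le L\le\sqrt n$ and put $\lambda=\sqrt{L/n}$. Define
$$k_q=\min\{k:a_q(k)\le\lambda\sqrt k\},\qquad s=k_\pi\wedge k_m,\qquad K=k_\pi\vee k_m.$$
Call a nuisance with $k_q=s$ the *easier* one, breaking ties arbitrarily, and let $a$ be its profile. The rate is determined by
$$\boxed{\,R=s\lambda^2+\lambda\sum_{k=s}^{K-1}\frac{a(k)}{\sqrt k}\,}\tag{4}$$

Section 3 defines $(\hat\mu,\hat V)$ using two tuning constants $A,D$ and no knowledge of the profiles. Constants $c,C$ may depend on $B,b$, the links, $A$ and $D$. Throughout, $n$ exceeds such a constant.

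**Theorem 1.** In either setting, fix $A$ sufficiently large and then $D$ sufficiently large. The following hold uniformly over $\mathcal P(a_\pi,a_m)$, for every pair of profiles.

(a) $E|\hat\mu-\mu|\le C(n^{-1/2}+R)$.

(b) If $\sqrt nR\to0$, then $\hat V=O_P(1)$ and $\sqrt n(\hat\mu-\mu)/\hat V^{1/2}\Rightarrow\mathcal N(0,1)$.

(c) If also $K\lambda^2\to0$, the average of $\hat\mu$ over the three cyclic rotations of the folds equals
$$\frac1{3n}\sum_{i=1}^{3n}\Big\{m(X_i)+\frac{T_i\{Y_i-m(X_i)\}}{\pi(X_i)}\Big\}+o_P(n^{-1/2}).$$
It therefore attains the nonparametric efficiency bound.

**Theorem 2.** In Setting S, let $X\in\mathbb R^p$ and $f=(1,X)$. Let $B$ be sufficiently large given $b$ and the links. Suppose $\log(p/K^2)\ge\epsilon L$ for a fixed $\epsilon>0$. (If $p\ge n^3$, this holds for all profiles.) Then
$$\inf_{\check\mu}\ \sup_{\mathcal P(a_\pi,a_m)}E|\check\mu-\mu|\ge c_\epsilon(n^{-1/2}+R).$$
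If also $L=o(\sqrt n)$ and $\sqrt nR\not\to0$, there are no statistics $\check\mu$ and $\check\sigma>0$ such that, uniformly over the class, $\check\sigma=O_P(n^{-1/2})$ and $(\check\mu-\mu)/\check\sigma\Rightarrow\mathcal N(0,1)$.

### Consequences

**The rate (1), adaptively.** For any $s_\pi,s_m$, put $\alpha_q=a_q(s_q)$ and $\delta_q=\lambda\sqrt{s_q}$. Then
$$R\le\min\{\delta_\pi^2+2\alpha_\pi(\alpha_m\vee\delta_m),\ \ \delta_m^2+2\alpha_m(\alpha_\pi\vee\delta_\pi)\}.\tag{5}$$
To see this, write
$$R=\lambda^2+\sum_{k<K}\min\{\lambda,a_\pi(k)/\sqrt k\}\,\min\{\lambda,a_m(k)/\sqrt k\}.$$
The term $\lambda^2$ and the terms with $k<s_\pi$ total at most $\delta_\pi^2$. In each remaining term, the two factors are at most $\alpha_\pi/\sqrt k$ and $(\alpha_m\vee\delta_m)/\sqrt k$. The factor of the harder nuisance equals $\lambda$ for all $k<K$, so we may use its bound at $k=K-1$. Since $\sum_{k<K}k^{-1/2}\le2\sqrt{K-1}$, the first bound follows. The second is symmetric.

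If either model is exactly $s_0$-term, (5) gives $R\le s_0L/n$ whatever the other nuisance is. This recovers the sparsity condition of [11], which is weaker than Tan's.

**A strictly faster rate.** Let the profiles be $k^{-\xi_1}$ and $k^{-\xi_2}$, in either order, with $\xi_1\ge\xi_2\ge0$. Then $s\asymp\lambda^{-2/(1+2\xi_1)}$ and $K\asymp\lambda^{-2/(1+2\xi_2)}$. Hence
$$R\asymp\begin{cases}(L/n)^{(\xi_1+\xi_2)/(1+2\xi_2)},&\xi_1<1/2,\\ (L/n)^{1/2}\log(n/L),&\xi_1=1/2>\xi_2,\\ (L/n)^{2\xi_1/(1+2\xi_1)},&\text{otherwise.}\end{cases}$$
For $\xi_1<1/2$, the exponents of $L/n$ compare as follows.

| Bound | Exponent | Value at $(0.4,\,0.1)$ |
|---|---|---|
| Product rate | $\frac{\xi_1}{1+2\xi_1}+\frac{\xi_2}{1+2\xi_2}$ | 0.306 |
| (1), with the best model sizes | $\frac{\xi_1+\xi_2+2\xi_1\xi_2}{(1+\xi_1)(1+2\xi_2)}$ | 0.345 |
| Theorems 1 and 2 | $\frac{\xi_1+\xi_2}{1+2\xi_2}$ | 0.417 |

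In this range the gain is strict whenever $\xi_1>\xi_2$. This does not conflict with [9], whose class constrains each nuisance at only one model size.

**New cases of valid inference.** Take $L\asymp\log n$, $a_\pi(k)=k^{-0.6}+n^{-0.45}$ and $a_m(k)=k^{-0.1}$. Then $R=O(n^{-0.53})$, so the Wald interval is valid. In contrast, (1) is at least of order $n^{-0.43}$ for every choice of model sizes. Neither profile suffices alone: replacing either one by a positive constant gives $\sqrt nR\to\infty$.

**Scope.** Unlike Tan, we assume strict overlap and bounded $m$, and we split the sample. Our design condition (3) also differs from his compatibility condition.

For exact sparsity, Setting F removes the eigenvalue and fourth-moment conditions, at the price of exhaustive search. Use the functions $\phi_q(\beta^\top f)$ with $\beta$ $k$-term and entries in $n^{-2}\mathbb Z\cap[-n,n]$, and take $L=\log\{(p+1)(2n^3+1)\}$. If $\max_j\|f_j\|\le C$ and the true coefficients lie in $[-n,n]$, rounding adds only $O(1/n)$ in (5).

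## 3. The estimator

Split the sample into three folds of size $n$, with empirical averages $\mathbb P_1,\mathbb P_2,\mathbb P_3$. Put $(U_\pi,Y_\pi)=(1,T)$ and $(U_m,Y_m)=(T,TY)$.

**Step 1: initial fits and test functions, from fold 1.**

In Setting S, let $\Psi_q'=\phi_q$ and compute the Lasso
$$\hat\beta_q\in\arg\min_{\|\beta\|_1\le n}\ \mathbb P_1U_q\{\Psi_q(\beta^\top f)-Y_q\beta^\top f\}+A\lambda\|\beta\|_1.$$
Set $\hat\eta_q=\hat\beta_q^\top f$ and $\hat q=\phi_q(\hat\eta_q)$. With $G_\pi=1/\phi_\pi$, $G_m=\phi_m$ and $f_0=1$, let
$$\mathcal H=\{G_q'(\hat\eta_q)f_j/(D\lambda):\ q\in\{\pi,m\},\ 0\le j\le p\}.$$

In Setting F, let $k(g)$ be the least $k$ with $g\in\mathcal G_{q,k}$. Let $\hat q$ minimize
$$\mathbb P_1U_q(Y_q-g)^2+A\lambda^2k(g)\qquad\text{over }g\in\mathcal G_{q,n}.$$
A *level-$k$ difference* is a function $d=g-g'$ with $g,g'\in\mathcal G_{m,k}$, or $d=1/g-1/g'$ with $g,g'\in\mathcal G_{\pi,k}$. For each $k\le n$, each such $d$, and each integer $|i|\le\log_2n$, let $t$ be $2^id$ clipped to $[-1,1]$. Put $t/(Dk\lambda^2)$ in $\mathcal H$ if $\mathbb P_1t^2\le Ak\lambda^2$.

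In both settings let $\hat w=1/\hat\pi$.

**Step 2: calibrate both fits against the same tests.** Identify a function with its vector of values on fold 3. For each row of the table below, let $\tilde u$ minimize
$$\Gamma(u)=\mathbb P_3\,\omega(u-\hat u)^2+\{N(u)-2\}_+,\qquad N(u)=\max_{h\in\mathcal H}|\mathbb P_3(\omega uh)-\mathbb P_2(Zh)|,\tag{6}$$
over $u\in I^n$. Set $\tilde u_i=\hat u_i$ when $\omega_i=0$. The minimizer is then unique.

| $\tilde u$ | $\omega$ | $\hat u$ | $Z$ | $I$ |
|---|---|---|---|---|
| $\tilde w$ | $T$ | $\hat w$ | $1$ | $[1/2,\,B+1]$ |
| $\tilde m$ | $\hat\pi$ | $\hat m$ | $\hat\pi\hat m+T(Y-\hat m)$ | $[-4B^2,\,4B^2]$ |

**Step 3.** With $\varphi=\tilde m+T\tilde w(Y-\tilde m)$, output
$$\hat\mu=\mathbb P_3\varphi,\qquad\hat V=\mathbb P_3(\varphi-\hat\mu)^2.$$

Approximate balancing of the weights follows [1]. Adjusting the outcome fit without using the treatments of the evaluation fold follows [16, 7], and adjusting both fits follows [11]. The new features are the common test family and the metric $\omega=\hat\pi$. They ensure that neither adjustment spoils the other, so no choice of the easier nuisance is needed.

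## 4. Analysis of Step 1

We use Bernstein's inequality [2, Theorem 2.10] in the following form. If $E|\xi|^\nu\le\nu!\,v\,M^{\nu-2}$ for all integers $\nu\ge2$, then with probability at least $1-2e^{-x}$,
$$|(\mathbb P_j-P)\xi|\le C(\sqrt{vx/n}+Mx/n).$$

Since $a(k)/\sqrt k$ is nonincreasing, and is at most $\lambda$ for $k\ge s$,
$$s\lambda^2\le R,\qquad \lambda\sqrt K\,a(K)\le R,\qquad K\le Cn/L\le n.\tag{7}$$
Let $s_0=s$ and $s_{j+1}=(2s_j)\wedge K$, stopping at the first $J$ with $s_J=K$. Then
$$\lambda\sum_{j<J}\sqrt{s_j}\,a(s_j)\le2R.\tag{8}$$
Indeed, the term $j=0$ is at most $s\lambda^2$. For $1\le j<J$ we have $\sqrt{s_j}\,a(s_j)\le2\sum_{s_{j-1}\le k<s_j}a(k)/\sqrt k$.

Let $g_\star=\hat w-w$ if $\pi$ is easier, and $g_\star=\hat m-m$ otherwise.

**Proposition 3.** There is an event $\Omega_1$, determined by fold 1 and of probability at least $1-C/n$, on which the following hold.

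(F1) $\|\hat q-q\|^2\le Ck_q\lambda^2$ for $q\in\{\pi,m\}$.

(F2) There are numbers $\ell_h\ge L$ with $\sum_{h\in\mathcal H}e^{-\ell_h}\le C/n$ and
$$P|h|^\nu\le(C_0/D)^\nu\sqrt{\nu!}\,(n/\ell_h)^{\nu-1}\qquad(\nu\ge2),$$
where $C_0$ does not depend on $D$.

(F3) $g_\star=\sum_{h\in\mathcal H}c_hh+r_1+r_2$, where
$$\sum_h|c_h|+P|r_1|\le CR,\qquad\|r_2\|\le Ca(K).$$

### Proof in Setting S

For (F2), take $\ell_h=2L$. Use $E|f_j|^\nu\le C^\nu\sqrt{\nu!}$ and $\lambda^{-\nu}\le\lambda^{-2(\nu-1)}$.

For (F1) we use the localization argument of [15]. Fix $q$ and drop it from the notation where possible. Let $\beta_k$ be a $k$-term approximation with error at most $a_q(k)$. Put $\beta^\circ=\beta_{k_q}$ and $\delta=\lambda\sqrt{k_q}$. By (3), $\|\beta^\circ\|_1\le C\sqrt n$, so $\beta^\circ$ is feasible.

We may assume that $\delta$ is below a small constant. Otherwise (F1) follows from boundedness, and if $q$ is easier, so does (F3), with $r_1=g_\star$.

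*Curvature.* The excess population loss is
$$\mathcal E(\beta)=E\,U\int_\eta^{\beta^\top f}\{\phi(t)-\phi(\eta)\}\,dt.$$
It lies between $cE\{(\beta^\top f-\eta)^2\wedge1\}$ and $C\|\beta^\top f-\eta\|^2$. Use (3) together with the inequalities $(x+y)^2\wedge1\le2(x^2\wedge1)+2y^2$ and $x^2\wedge1\ge x^2-x^4$. They give
$$\mathcal E(\beta^\circ+\Delta)-\mathcal E(\beta^\circ)\ge c_1\|\Delta^\top f\|^2-C_1\delta^2\qquad\text{if }\|\Delta^\top f\|^2\le1/(2B).\tag{9}$$

*Fluctuations.* Let $\Xi(r)$ be the supremum, over $\|\Delta\|_1\le r$, of the absolute centered empirical loss difference between $\beta^\circ+\Delta$ and $\beta^\circ$. Let $\nu=\lceil L\rceil$, and let $\varepsilon_i$ be independent random signs. The function $\Psi$ is Lipschitz. Symmetrization, contraction [10, Theorem 4.12] and Bernstein's inequality therefore give
$$\|\Xi(r)\|_{L_\nu}\le Cr\max_{\xi\in\{U,UY_q\}}\Big\|\max_j|\mathbb P_1\varepsilon\xi f_j|\Big\|_{L_\nu}\le Cr(p+1)^{1/\nu}\Big(\sqrt{\frac\nu n}+\frac\nu n\Big)\le Cr\lambda.$$
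By Markov's inequality, for each fixed $r$ we have $\Xi(r)\le C_2\lambda r$ with probability at least $1-1/n$. The constants $c_1,C_1,C_2$ do not depend on $A$.

*Localization.* Take $A\ge2C_2$, and define
$$H=4(C_1+2A^2B/c_1)\delta^2,\qquad r=\frac H{A\lambda},\qquad M(\Delta)=\frac{c_1}2\|\Delta^\top f\|^2+A\lambda\|\Delta\|_1.$$
Suppose $M(\hat\beta-\beta^\circ)>H$. Shrink $\hat\beta-\beta^\circ$ to a multiple $\Delta$ with $M(\Delta)=H$. By convexity, the penalized objective at $\beta^\circ+\Delta$ is at most its value at $\beta^\circ$. Also $\|\Delta\|_1\le r$, and (9) applies because $\delta$ is small. With $S$ the support of $\beta^\circ$, we obtain
$$c_1\|\Delta^\top f\|^2+A\lambda\|\Delta\|_1\le C_1\delta^2+H/2+2A\lambda\|\Delta_S\|_1.$$
By (3), the last term is at most
$$2A\sqrt B\,\delta\|\Delta^\top f\|\le\frac{c_1}2\|\Delta^\top f\|^2+\frac{2A^2B\delta^2}{c_1}.$$
Thus $H\le3H/4$, a contradiction. Hence
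$$\|\hat\eta-\eta\|^2+\lambda\|\hat\beta-\beta^\circ\|_1\le Ck_q\lambda^2,\tag{10}$$
which proves (F1).

*Chaining.* Now let $q$ be easier. By (3), $\|\beta_{s_j}-\beta_{s_{j+1}}\|_1\le C\sqrt{s_j}\,a(s_j)$. So (8) and (10) give $\lambda\|\hat\beta-\beta_K\|_1\le CR$. Taylor expansion gives
$$g_\star=G'(\hat\eta)(\hat\beta-\beta_K)^\top f+r_1+G'(\hat\eta)(\beta_K^\top f-\eta),\qquad|r_1|\le C(\hat\eta-\eta)^2.$$
The first term is a combination of tests with $\sum|c_h|\le D\lambda\|\hat\beta-\beta_K\|_1$. This proves (F3). ∎

### Proof in Setting F

Let $g_k\in\mathcal G_{q,k}$ have error at most $a_q(k)$. Put
$$\xi_g=U_q\{(Y_q-g)^2-(Y_q-q)^2\}=U_q(q-g)(2Y_q-g-q).$$
Then $P\xi_g\asymp\|g-q\|^2$. Apply Bernstein's inequality with $x=2k(g)L$, and take a union bound. With probability at least $1-C/n$,
$$|(\mathbb P_1-P)\xi_g|\le\tfrac12P\xi_g+C_3k(g)\lambda^2\qquad\text{for all }g.$$
For $A\ge2C_3$, comparing $\hat q$ with $g_{k_q}$ gives (F1) and also $k(\hat q)\le Ck_q$.

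There are at most $e^{3kL}$ candidates $t$ at level $k$. By Bernstein's inequality, with probability at least $1-C/n$ all candidates at all levels satisfy
$$|(\mathbb P_1-P)t^2|\le\tfrac12Pt^2+C_4k\lambda^2.$$
So every retained $t$ has $Pt^2\le Ck\lambda^2$. Since $|t|\le1$, (F2) holds with $\ell_h=4kL$. Moreover, for large $A$, every $t$ with $Pt^2\le k\lambda^2$ is retained.

For (F3) we use chaining with truncation, as in [12]. Given a level-$k$ difference $d$, choose the largest integer $i\le\log_2n$ with $2^i\|d\|\le\lambda\sqrt k$. Since $\|d\|\le2B$, we have $i\ge-\log_2n$. The corresponding $t$ is retained. Also $|d-2^{-i}t|\le2^id^2$ and $2^{-i}\le2\|d\|/(\lambda\sqrt k)+2/n$. Therefore, for some $h\in\mathcal H$,
$$d=c_hh+r,\qquad|c_h|+P|r|\le C(\lambda\sqrt k\,\|d\|+k\lambda^2/n).\tag{11}$$

For the easier nuisance, telescope $g_\star$ along $\hat q,g_{s_0},\dots,g_{s_J},q$, taking reciprocals if $q=\pi$.

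* The first difference has level at most $Cs$ and norm at most $C\lambda\sqrt s$.
* The difference from $g_{s_j}$ to $g_{s_{j+1}}$ has level at most $2s_j$ and norm at most $Ca(s_j)$.
* The last difference has norm at most $Ca(K)$. Take it as $r_2$.

Apply (11) to all but the last difference. By (7) and (8), the total cost is at most $C(R+K\lambda^2/n)\le CR$. ∎

## 5. Proof of Theorem 1

For vectors on fold 3, write
$$\|z\|_n^2=\mathbb P_3z^2,\qquad\|z\|_{\mathcal H}=\max_{h\in\mathcal H}|\mathbb P_3zh|,\qquad\langle y,z\rangle_\omega=\mathbb P_3\,\omega yz,$$
and let $\|\cdot\|_\omega$ be the seminorm of $\langle\cdot,\cdot\rangle_\omega$.

Each program in (6) has a reference point $u^\circ$. For the weights it is $w$. For the outcome it is
$$m^\circ=\hat m+(\pi/\hat\pi)(m-\hat m).$$
In both cases $E(\omega u^\circ\mid X)=E(Z\mid X)$ given fold 1, and $u^\circ$ lies in $I$ at distance at least $1/2$ from its endpoints.

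### 5.1 A deterministic lemma

Part (iii) below is the key step. It bounds the effect of an adjustment by the *square* of the initial error, in every bounded direction that passes the tests.

**Lemma 4.** Suppose $N(u^\circ)\le1$, and put $d=\|\hat u-u^\circ\|_\omega$. Then:

(i) $\|\tilde u-\hat u\|_\omega^2+\|\tilde u-u^\circ\|_\omega^2\le d^2$.

(ii) $\|\omega(\tilde u-u^\circ)\|_{\mathcal H}\le3+d^2\le C$.

(iii) For every $z\in\mathbb R^n$,
$$|\langle\tilde u-\hat u,z\rangle_\omega|\le\tfrac12d^2\max\{\|z\|_\infty,\|\omega z\|_{\mathcal H}\}.$$

*Proof.* The function $\Gamma-\|\cdot\|_\omega^2$ is convex, so
$$\Gamma(u)\ge\Gamma(\tilde u)+\|u-\tilde u\|_\omega^2\qquad(u\in I^n).\tag{12}$$
Taking $u=u^\circ$ gives (i). It also gives $N(\tilde u)\le2+d^2$, and hence (ii).

For any $u\in I^n$ with $N(u)\le2$, expanding (12) gives $\langle\tilde u-\hat u,u-\tilde u\rangle_\omega\ge0$. Scale $z$ so that the maximum in (iii) equals $1/2$. Both $u=u^\circ+z$ and $u=u^\circ-z$ then qualify. Hence
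$$|\langle\tilde u-\hat u,z\rangle_\omega|\le\langle\tilde u-\hat u,u^\circ-\tilde u\rangle_\omega\le d^2/4,$$
where the last step uses $4\langle x,y\rangle_\omega\le\|x+y\|_\omega^2$. ∎

### 5.2 The remainder: proof of (a) and (c)

We have $\varphi-\mu=\zeta_1+\zeta_2+\zeta_3+\zeta_4$, where
$$\zeta_1=m-\mu,\quad\zeta_2=(Tw-1)(m-\tilde m),\quad\zeta_3=T\tilde w(Y-m),\quad\zeta_4=T(\tilde w-w)(m-\tilde m).$$

Let $\mathcal F_0$ be generated by folds 1 and 2. Obtain $\mathcal F_1,\mathcal F_2,\mathcal F_3$ by successively adding the covariates, treatments and outcomes of fold 3. By construction, $\tilde m$ is $\mathcal F_1$-measurable and $\tilde w$ is $\mathcal F_2$-measurable.

So for $j\le3$, the $n$ coordinates of $\zeta_j$ are $\mathcal F_j$-measurable. Given $\mathcal F_{j-1}$ they are independent and centered, with bounded fourth moments. In particular $E|\mathbb P_3\zeta_j|\le Cn^{-1/2}$. For (a), it remains to prove
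$$E|\mathbb P_3\zeta_4|\le CR.\tag{13}$$

**A good event.** Condition on fold 1, in $\Omega_1$. By (2) and (F2), both $Zh$ and $\omega u^\circ h$ have $\nu$th absolute moment at most $(C_5/D)^\nu\nu!(n/\ell_h)^{\nu-1}$, where $C_5$ does not depend on $D$. They have the same mean. Apply Bernstein's inequality with $x=\ell_h$, and take a union bound. For large $D$, both programs satisfy $N(u^\circ)\le1$ with probability at least $1-C/n$.

Next, (F2) gives $Ph^2\le Cn/\ell_h$ and $Ph^{2\nu}\le C^\nu\nu!(n/\ell_h)^{2\nu-1}$. Bernstein's inequality with $x=t\ell_h$ shows that
$$W:=\max_h\frac{\ell_h}n\,\mathbb P_3h^2\quad\text{satisfies}\quad P(W>Ct)\le Cn^{-t}\quad(t\ge1).\tag{14}$$
In particular $EW\le C$.

Finally, the vector $y=(\hat\pi/\pi)(m^\circ-\tilde m)$ is bounded and $\mathcal F_1$-measurable. Hoeffding's inequality given $\mathcal F_1$, with a union bound, gives $\|(T-\pi)y\|_{\mathcal H}\le C\sqrt W$ with probability at least $1-C/n$.

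Work on the intersection of these events and $\{W\le C\}$. Put $d_\pi=\|\hat w-w\|_n$ and $d_m=\|\hat m-m\|_n$. Lemma 4(i) gives
$$\|T(\tilde w-w)\|_n\le d_\pi,\qquad\|\tilde m-m\|_n+\|y\|_n\le Cd_m.\tag{15}$$

**Case 1: $m$ is easier.** Let $z=T(\tilde w-w)$. By Lemma 4(ii) for the weights, $\|z\|_{\mathcal H}\le C$. Moreover,
$$\mathbb P_3\zeta_4=-\mathbb P_3zg_\star-\langle\tilde m-\hat m,\ z/\hat\pi\rangle_{\hat\pi}.$$
By Lemma 4(iii) for the outcome, the last term is $O(d_m^2)$.

**Case 2: $\pi$ is easier.** Let
$$z=Ty=(T-\pi)y+\hat\pi(m^\circ-\tilde m).$$
By the good event and Lemma 4(ii) for the outcome, $\|z\|_{\mathcal H}\le C$. Also
$$|y-(m-\tilde m)|=|(\hat\pi/\pi-1)(\hat m-\tilde m)|\le C|\hat w-w|.$$
Together with (15), this gives
$$\mathbb P_3\zeta_4=\mathbb P_3zg_\star+\langle\tilde w-\hat w,\ y\rangle_T+O(d_\pi^2).$$
By Lemma 4(iii) for the weights, the middle term is $O(d_\pi^2)$.

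**Conclusion.** Let $d_{\rm easy}$ and $d_{\rm hard}$ denote $d_q$ for the easier and the harder nuisance. In both cases $\|z\|_\infty+\|z\|_{\mathcal H}\le C$ and $\|z\|_n\le Cd_{\rm hard}$. So (F3) gives
$$|\mathbb P_3\zeta_4|\le C\Big(d_{\rm easy}^2+\sum_h|c_h|+\mathbb P_3|r_1|+d_{\rm hard}\|r_2\|_n\Big).$$
By (F1), (F3), Cauchy–Schwarz and (7), the expectation of the right side given fold 1 is at most
$$C\{s\lambda^2+R+\lambda\sqrt K\,a(K)\}\le CR.$$
Since $\zeta_4$ is bounded, the exceptional events contribute at most $C/n\le CR$. This proves (13), and hence (a).

In the same way, (15) gives
$$E\,\mathbb P_3\zeta_4^2\le Cs\lambda^2,\qquad E\|T(\tilde w-w)\|_n^2+E\|\tilde m-m\|_n^2\le CK\lambda^2.\tag{16}$$
By conditional centering, both $\mathbb P_3\zeta_2$ and $\mathbb P_3T(\tilde w-w)(Y-m)$ then have second moment at most $CK\lambda^2/n$. Under the hypotheses of (c), it follows that
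$$\hat\mu=\mathbb P_3\{m+Tw(Y-m)\}+o_P(n^{-1/2}).$$
Averaging over the three rotations proves (c).

### 5.3 Normality: proof of (b)

The harder nuisance need not be consistently estimated, and we assume no limit for its estimator. Instead we show that the conditional variances concentrate. The method, perturbing the objective by the quantity of interest, is familiar from statistical mechanics.

**Lemma 5.** Condition on $\mathcal F_0$, in $\Omega_1$. Let $\gamma_1\ge0$ and $\gamma_2$ be fixed functions of $X$ bounded by $C$, and put $Q(u)=\mathbb P_3\,\omega\gamma_1(u-\gamma_2)^2$. For either program,
$$E|Q(\tilde u)-EQ(\tilde u)|\le CL^{-1/4}.$$

*Proof.* For $0\le t\le1$, let $F(t)=\min_{u\in I^n}\{\Gamma(u)+tQ(u)\}$. We have $|Q(u)-Q(\tilde u)|\le C\|u-\tilde u\|_\omega$. With (12), this gives
$$F(0)+tQ(\tilde u)-Ct^2\le F(t)\le F(0)+tQ(\tilde u).\tag{17}$$

For $\theta\in\mathbb R^{\mathcal H}$, put $h_\theta=\sum_h\theta_hh$. Then
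$$\{N(u)-2\}_+=\max_{\|\theta\|_1\le1}\{\mathbb P_3(\omega uh_\theta)-\mathbb P_2(Zh_\theta)-2\|\theta\|_1\}.$$
By the minimax theorem for convex–concave functions on compact convex sets,
$$F(t)=\max_{\|\theta\|_1\le1}\{\mathbb P_3\psi_\theta-\mathbb P_2(Zh_\theta)-2\|\theta\|_1\},$$
where
$$\psi_\theta=\omega\min_{x\in I}\{(x-\hat u)^2+t\gamma_1(x-\gamma_2)^2+xh_\theta\}.$$
This is a function of a single observation, and $|\psi_\theta|\le C(1+|h_\theta|)$.

Let $\hat\theta$ be a maximizer. Replacing the $i$th observation $O_i$ of fold 3 by an independent copy $O_i'$ lowers $F(t)$ by at most $\{\psi_{\hat\theta}(O_i)-\psi_{\hat\theta}(O_i')\}/n$. The Efron–Stein inequality [2, Theorem 3.1] bounds the variance by the expected sum of squared decreases. So by (14) and (F2),
$$\operatorname{Var}F(t)\le\frac Cn\Big(1+E\max_h\mathbb P_3h^2+\max_hPh^2\Big)\le\frac CL.$$
By (17), $E|Q(\tilde u)-EQ(\tilde u)|\le C\{t+1/(t\sqrt L)\}$. Take $t=L^{-1/4}$. ∎

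Let $V_j=\operatorname{Var}(\sqrt n\,\mathbb P_3\zeta_j\mid\mathcal F_{j-1})$. Then
$$V_1=\operatorname{Var}m(X),\qquad V_2=\mathbb P_3(w-1)(\tilde m-m)^2,\qquad V_3=\mathbb P_3T\sigma^2\tilde w^2.$$
Put $v_j=E(V_j\mid\mathcal F_0)$ and $v=v_1+v_2+v_3$. Since $\tilde w\ge1/2$, (2) gives $1/(4B^2)\le v\le C$.

Lemma 5 applies to $V_2$ with $(\gamma_1,\gamma_2)=((w-1)/\hat\pi,\,m)$, and to $V_3$ with $(\gamma_1,\gamma_2)=(\sigma^2,0)$. So on $\Omega_1$,
$$E(|V_j-v_j|\mid\mathcal F_0)\le CL^{-1/4}.$$

Conditional independence and bounded third moments give, uniformly for bounded $t$,
$$E(e^{it\sqrt n\,\mathbb P_3\zeta_j}\mid\mathcal F_{j-1})=e^{-t^2V_j/2}+O(n^{-1/2}).$$
Apply this for $j=3,2,1$ in turn, each time replacing $V_j$ by $v_j$. On $\Omega_1$ we obtain
$$E(e^{it\sqrt n\,\mathbb P_3(\zeta_1+\zeta_2+\zeta_3)}\mid\mathcal F_0)=e^{-t^2v/2}+O(L^{-1/4}).$$
Replace $t$ by $t/\sqrt v$, take expectations, and use (13). This gives $\sqrt n(\hat\mu-\mu)/\sqrt v\Rightarrow\mathcal N(0,1)$.

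Chebyshev's inequality given $\mathcal F_{j-1}$ shows that $\mathbb P_3\zeta_j^2-V_j$ is $O_P(n^{-1/2})$ for $j\le3$. The same holds for $\mathbb P_3\zeta_j\zeta_l$ with $l<j\le3$. By (16), $\mathbb P_3\zeta_4^2=o_P(1)$. Hence
$$\hat V=\mathbb P_3(\varphi-\mu)^2-(\hat\mu-\mu)^2=v+o_P(1).$$
These statements hold along every sequence of laws in the classes, so they hold uniformly. This proves (b). ∎

**The ATE.** Apply the estimator to both arms, assuming the hypotheses for each. Parts (a) and (c) pass to the difference directly. For (b), use the empirical variance of the difference of the two vectors $\varphi$. The only new quantity is
$$V_2=\mathbb P_3\,\pi(1-\pi)\Big\{\frac{m_1-\tilde m_1}{\pi}+\frac{m_0-\tilde m_0}{1-\pi}\Big\}^2.$$
It is convex and Lipschitz in $(\tilde m_1,\tilde m_0)$ and is a sum over observations. So the proof of Lemma 5 applies to the sum of the two outcome objectives, with $x\in I^2$.

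## 6. Proof of Theorem 2

First take $X$ uniform on $\{-1,1\}^p$, $\eta_\pi=0$, and $\eta_m\in\{0,cn^{-1/2}\}$. Let $Y$ take the values $\pm y_0$, where $y_0=2\sup|\phi_m|$. These two laws are in the class, and the two-point method gives the lower bound $cn^{-1/2}$.

If $K=1$, then $R=\lambda^2=L/n$, and nothing more is needed. So let $d=K-1\ge1$. We use a mixture over random supports, as in [5, 3], with coefficients that use all scales at once. Below, $\tau>0$ is a small constant chosen last, and $c,C$ do not depend on it.

### Coefficients

Define
$$\bar a(l)=\lambda\sqrt s\quad(l<s),\qquad\bar a(l)=a(l)\quad(s\le l<K),\qquad\bar a(K)=0.$$
This sequence is nonincreasing. Also $\bar a\le\sqrt2\,a$, because $a(s-1)>\lambda\sqrt{s-1}$ when $s>1$. For $k\le d$, let
$$\theta_k=\tau\sum_{l=k}^d\frac{\bar a(l)-\bar a(l+1)}{\sqrt l},\qquad\theta_k'=\tau\lambda.$$
The increments of $\bar a$ vanish for $l<s-1$, and $\bar a(1)\le\lambda\sqrt s$. Hence $0\le\theta_k\le\sqrt2\,\tau\lambda$.

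The vector $\theta$ is a nonnegative combination of the unit vectors $l^{-1/2}\mathbf 1_{\{1,\dots,l\}}$. By the triangle inequality, $(\sum_{j\ge k}\theta_j^2)^{1/2}\le\tau\bar a(k)$. Summation by parts gives
$$\sum_k\theta_k=\tau\sum_{l=1}^d\bar a(l)(\sqrt l-\sqrt{l-1})\ge\frac\tau2\sum_{l=1}^d\frac{\bar a(l)}{\sqrt l}\ge\frac{\tau(R-\lambda^2)}{2\lambda}.$$

Assign $\theta$ to the easier nuisance and $\theta'$ to the harder one, and call the resulting vectors $\theta^\pi,\theta^m$. The harder profile exceeds $\lambda\sqrt d$ on $\{1,\dots,d\}$. So for both $q$ and all $k$,
$$\Big\{\sum_{j\ge k}(\theta_j^q)^2\Big\}^{1/2}\le\sqrt2\,\tau a_q(k).\tag{18}$$
In particular $\|\theta^q\|_2\le C\tau$. The inner product $\rho=\sum_k\theta_k^\pi\theta_k^m$ satisfies
$$\tau^2(R-\lambda^2)/2\le\rho\le C\tau^2.\tag{19}$$

### The laws

Take $d$ disjoint blocks of $\lfloor p/d\rfloor$ coordinates. Choose $j_k$ uniformly from block $k$, independently over $k$, and write $\mathbf j=(j_1,\dots,j_d)$. Put
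$$\eta_q=\sum_k\theta_k^qX_{j_k}.$$

Let $\kappa$ equal $1$ on $[-1/2,1/2]$, equal $0$ outside $[-1,1]$, and be linear in between. Write $\kappa_q=\kappa(\eta_q)$. In the rest of this section, $E$ and $\operatorname{Cov}$ without subscripts refer to uniform $X\in\{-1,1\}^p$.

Under $P_{\mathbf j}$, let $X$ have density $\kappa_\pi\kappa_m/z_0$ relative to the uniform law, where $z_0=E\kappa_\pi\kappa_m$. Let $q=\phi_q(\eta_q)$ and $Y\in\{\pm y_0\}$. Then $|\eta_q|\le1$ almost surely, and (2) holds for large $B$.

By Chebyshev's inequality, $\kappa_\pi\kappa_m=1$ outside a set of uniform measure at most $C\tau^2$. For small $\tau$, the density is therefore at most $2$ everywhere and at least $1$ outside that set. Since $E(\beta^\top f)^4\le3\|\beta\|_2^4$, Cauchy–Schwarz gives
$$E_{\mathbf j}(\beta^\top f)^2\ge\|\beta\|_2^2/2,\qquad E_{\mathbf j}(\beta^\top f)^4\le6\|\beta\|_2^4.$$
So (3) holds. By (18), keeping the first $k-1$ terms of $\eta_q$ leaves an error of at most $2\tau a_q(k)$. Thus $P_{\mathbf j}$ is in the class.

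The law of $O=(T,TY)$ under $P_{\mathbf j}$ does not depend on $\mathbf j$. Let $P_0$ give $O$ this law, with $X$ uniform and independent of $O$. Its nuisances are constants in $\phi_q([-1,1])$, so $P_0$ is also in the class.

We need one identity. For a function $F$ on the cube, put $\partial_jF=(F|_{x_j=1}-F|_{x_j=-1})/2$. The $j$th martingale difference of $F$ is $X_jE(\partial_jF\mid X_1,\dots,X_{j-1})$. Hence
$$\operatorname{Cov}(F,G)=\sum_jE\{\partial_jF(X)\,\partial_jG(X^{(j)})\},\tag{20}$$
where $X^{(j)}$ keeps the first $j-1$ coordinates of $X$ and resamples the rest.

### The laws cannot be distinguished

Each of the three values of $O$ has probability at least $c$. Given $O$, the likelihood ratio $\Lambda_{\mathbf j}=dP_{\mathbf j}/dP_0$ is a $C$-Lipschitz function of $(\eta_\pi,\eta_m)$. Its conditional mean under $P_0$ is $1$.

Let $S$ be the number of $k$ with $j_k=j_k'$. By (20),
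$$E_0\Lambda_{\mathbf j}\Lambda_{\mathbf j'}\le1+C\tau^2\lambda^2S.$$
For independent $\mathbf j,\mathbf j'$, the variable $S$ is binomial with $d$ trials and success probability at most $2d/p$. Let $\bar P$ be the average of $P_{\mathbf j}^{3n}$ over $\mathbf j$. For small $\tau$,
$$1+\chi^2(\bar P,P_0^{3n})\le E_{\mathbf j,\mathbf j'}e^{C\tau^2LS}\le\exp\{2K^2e^{C\tau^2L}/p\}\le\exp\{2e^{-\epsilon L/2}\}.$$
So the total variation distance between $\bar P$ and $P_0^{3n}$ tends to $0$.

### The targets are separated

The gap
$$\Delta:=\mu(P_0)-\mu(P_{\mathbf j})=\frac{E_{\mathbf j}(\pi m)}{E_{\mathbf j}\pi}-E_{\mathbf j}m=\frac{\operatorname{Cov}_{\mathbf j}(\pi,m)}{E_{\mathbf j}\pi}$$
does not depend on $\mathbf j$. Let $F_q=\kappa_q(q-\bar q)$, with the constant $\bar q$ chosen so that $EF_q=0$. Then
$$\operatorname{Cov}_{\mathbf j}(\pi,m)=z_0^{-1}\operatorname{Cov}(F_\pi,F_m)-z_0^{-2}\operatorname{Cov}(F_\pi,\kappa_m)\operatorname{Cov}(F_m,\kappa_\pi).$$

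Both $F_q$ and $\kappa_q$ are $C$-Lipschitz functions of $\eta_q$. By (20), the last two covariances are $O(\rho)$.

On $[-1/2,1/2]$, $F_q$ has slope at least $c$ as a function of $\eta_q$. So $\partial_{j_k}F_q\ge c\theta_k^q$ whenever $|\eta_q|\le1/4$, an event of probability at least $1-C\tau^2$. In all cases $|\partial_{j_k}F_q|\le C\theta_k^q$. Hence (20) gives
$$\operatorname{Cov}(F_\pi,F_m)\ge(c-C\tau^2)\rho.$$
By (19), for small $\tau$,
$$\Delta\ge c\rho-C\rho^2\ge c'\tau^2(R-\lambda^2).$$

### Conclusion

For any estimator, the two mean absolute errors under $P_0^{3n}$ and $\bar P$ sum to at least $\Delta\{1-o(1)\}$. Combine this with the bound $cn^{-1/2}$ and with $\lambda^2\le n^{-1/2}$. The first claim follows.

For the second claim, note that $\sqrt n\lambda^2\to0$. So along a subsequence, $\sqrt n\Delta$ is bounded away from $0$. Suppose $(\check\mu,\check\sigma)$ had the stated properties, and put $U=\{\check\mu-\mu(P_0)\}/\check\sigma$.

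Then $U$ is asymptotically standard normal under $P_0^{3n}$. The statistic $U+\Delta/\check\sigma$ is asymptotically standard normal under $\bar P$, and hence also under $P_0^{3n}$. Therefore
$$E_0\{\arctan(U+\Delta/\check\sigma)-\arctan U\}\to0.$$
The integrand is nonnegative and $U$ is tight, so $\Delta/\check\sigma\to0$ in probability. This contradicts $\check\sigma=O_P(n^{-1/2})$. ∎

**Sharpness in Setting F.** Let $\mathcal G_{q,k}$ consist of the constant nuisances used above, together with $\phi_q$ applied to every partial sum of every $\eta_q$ with fewer than $k$ terms. Then $|\mathcal G_{q,k}|\le e^{kL}$. For small $\tau$, all the laws above belong to the resulting class. So, for the values of $L$ covered by Theorem 2, the rate in Theorem 1(a) is also sharp in the worst case over libraries.
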